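\documentclass[oneside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Kre\u\i n Products and the Poles of Simple Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Gelfond's problem on the distance from the real axis to the poles
of a simple partial fraction whose $r$th derivative is bounded by one on that
axis. For $n$ poles and $r\ge1$, the least possible distance is asymptotic to a
constant multiple of $n^{-r/(r+1)}\log n$. The proof compares the Kre\u\i n
factorizations of two functions with almost the same real zeros and poles. It
also gives the sharp constant $\pi/2$ in Gorin's problem, which is the case $r=0$.
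\end{abstract}
\maketitle

\section{Introduction}

A simple partial fraction of degree $n$, or just a \emph{fraction}, is the
logarithmic derivative
\[
R(z)=\sum_{j=1}^{n}\frac{1}{z-z_{j}}
\]
of a polynomial. The poles may be repeated, and we always assume that none of
them is real. Write $Y(R)=\min_{j}|\Im z_{j}|$, and let $\|\cdot\|$ stand for
the supremum norm on $\mathbb{R}$. We study the numbers
\[
d_{r}(n)=\inf\{Y(R):\deg R\le n,\ \|R^{(r)}\|\le1\},\quad r\ge0,\ n\ge2.
\]
The question of estimating $d_{0}(n)$ was raised by E. A. Gorin \cite{gorin}.
After work by Nikolaev, Gelfond, and Katsnelson, it was shown by Danchenko
\cite{dan} that $d_{0}(n)$ lies between two constant multiples of
$\log\log n/\log n$. In 1966 Gelfond \cite{gelfond} asked for the order of
$d_{1}(n)$, and of $d_{r}(n)$ for larger $r$, and he proved that
$d_{1}(n)\ge c2^{-n/4}$. For the smaller class of fractions with all poles in
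the upper half-plane $\mathbb{C}^{+}$, the corresponding number $d_{1}^{+}(n)$
is known to have order $n^{-1/2}\log n$, with the constants $1/32$ and $5/4$ in
the lower and upper estimates. When poles are allowed on both sides of the
axis, their contributions can cancel, and the best lower bound we know of has
order $(\log n/n)^{1/2}$; see Chunaev and Danchenko \cite{chu-dan}. The problem
is listed as unsolved in \cite[Section 2.4]{survey}.

Our main result (Theorem \ref{thm:gelfond}) is that
\begin{equation}
\lim_{n\to\infty}\frac{n^{r/(r+1)}}{\log n}\,d_{r}(n)=\frac{r}{2c_{r}},
\quad r\ge1,\label{eq:main}
\end{equation}
where $c_{r}\in(0,\infty)$ is the best constant in an inequality of
Landau--Kolmogorov type, defined in (\ref{eq:def-c}). This answers Gelfond's
question for derivatives of all orders. In Gorin's problem we obtain
(Theorem \ref{thm:gorin})
\begin{equation}
d_{0}(n)=\frac{\pi}{2}\cdot\frac{\log\log n+O(\log\log\log n)}{\log n}.
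\label{eq:main0}
\end{equation}
We have no closed formula for $c_{r}$, but we show in Section 6 that the limit
(\ref{eq:main}) lies between $0.355$ and $0.375$ when $r=1$. The analogous limit
is exactly $3/8$ for fractions with poles in $\mathbb{C}^{+}$, and it is exactly
$\sqrt{\pi/8}/\log(1+\sqrt{2})$ for fractions which are real on $\mathbb{R}$.

The lower bounds rest on the idea used by Bercovici and Timotin \cite{ber-tim}
to extend a theorem of Kre\u\i n \cite[Lecture 27]{levin}. They divide a self-map
of $\mathbb{C}^{+}$ by the Kre\u\i n product of the set where it is negative,
and are left with a factor which has bounded argument and is positive on every
interval where it is real and analytic. We apply a local form of this division to
two functions. One takes the value $i$ at the poles of $R$ in $\mathbb{C}^{+}$.
The other is the tangent of a polynomial, so it never takes this value. A bound
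on $R^{(r)}$ forces the two Kre\u\i n products to be very close, and this keeps
the poles away from the axis.

The integral form of a Kre\u\i n product is a case of the exponential
representation of Aronszajn and Donoghue \cite{aron-don}. The use of the Blaschke
product formed with the poles in $\mathbb{C}^{+}$, and of its phase, is familiar
from Danchenko's work \cite{dan}. The survey \cite{survey} contains the history
of both problems and the sources of the estimates quoted above.

\section{Kre\u\i n Products}

Let $\mathbb{D}$ be the open unit disk, and put
$\mathbb{D}^{+}=\mathbb{D}\cap\mathbb{C}^{+}$. If $O$ is the union of finitely
many disjoint bounded intervals $(b_{j},a_{j})$, its Kre\u\i n product is
\[
k_{O}(z)=\prod_{j}\frac{z-a_{j}}{z-b_{j}}=\exp\int_{O}\frac{dt}{t-z}.
\]
This differs by a positive constant factor from the product in \cite{ber-tim}.
For $z\in\mathbb{C}^{+}$, the imaginary part of the integral is the angle under
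which $O$ is seen from $z$, so it belongs to $[0,\pi]$. The following lemma is
an elementary local version of \cite[Theorem 4.2]{ber-tim}. Logarithms of points
in $\mathbb{C}^{+}$ are taken with imaginary part in $(0,\pi)$.

\begin{lem}
\label{lem:local}Let $f$ be meromorphic in $\mathbb{C}$ and real on
$\mathbb{R}$, with $f(\mathbb{D}^{+})\subset\mathbb{C}^{+}$. Set
$O=\{t\in(-1,1):f(t)<0\}$. Then
\[
\log f(z)=\int_{O}\frac{dt}{t-z}+h(z),\quad z\in\mathbb{D}^{+},
\]
where $h$ is analytic in $\mathbb{D}$, real on $(-1,1)$, and $|\Im h|\le\pi$.
\end{lem}

\begin{proof}
In $\mathbb{D}$, the numbers $\Im f(z)$ and $\Im z$ have the same sign. Hence the
zeros and poles of $f$ in $\mathbb{D}$ are real and simple, and $f$ increases
between its poles. Inside $(-1,1)$, the poles are therefore the left endpoints of
the components of $O$, and the zeros are the right endpoints. It follows that
$f/k_{O}$ has no zeros or poles in $\mathbb{D}$ and is positive on $(-1,1)$.
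Write it as $e^{h}$ with $h$ real on $(-1,1)$. The two sides of the asserted
formula differ by a constant in $2\pi i\mathbb{Z}$. This constant is zero because
their imaginary parts have the same limit at any point of $(-1,1)$ where
$f\ne0,\infty$. Thus $\Im h$ is a difference of two numbers in $[0,\pi]$ at each
point of $\mathbb{D}^{+}$, and the bound extends to $\mathbb{D}$ by symmetry.
\end{proof}

We now compare two such factorizations. Unless stated otherwise, the letter $C$
and the symbol $O(\cdot)$ involve constants which depend only on the integer
$r\ge0$.

\begin{prop}
\label{prop:comparison}Let $\Theta(z)=e^{iaz}B(z)$, where $a\ge0$ and $B$ is a
finite Blaschke product for $\mathbb{C}^{+}$ with $B(0)=i$. Write
$\Theta=e^{i\varphi}$ on $\mathbb{R}$, with $\varphi$ continuous and
$\varphi(0)=\pi/2$. Suppose that a real polynomial $T$ and numbers $M\ge2$ and
$\Lambda\in[1,M]$ satisfy the following conditions.
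\begin{enumerate}
\item $|T'(z)-M|\le M/2$ for $|z|\le1$.
\item $|\varphi(t)-T(t)|\le\Lambda|t|^{r+1}$ for $-1\le t\le1$.
\end{enumerate}
If $\Theta(iy)=0$ for some $y\in(0,1/2]$, then
\[
e^{-\Im T(iy)}\le C\Lambda y^{r+1}\log M.
\]
\end{prop}

\begin{proof}
Integrating (1) along vertical segments, we see that $\Im T>0$ in
$\mathbb{D}^{+}$. Lemma \ref{lem:local} therefore applies to both of the functions
\[
f=i\frac{1-\Theta}{1+\Theta},\qquad
f_{0}=i\frac{1-e^{iT}}{1+e^{iT}}=\tan\frac{T}{2}.
\]
Since $f=\tan(\varphi/2)$ on $\mathbb{R}$, the subsets of $(-1,1)$ on which they
are negative are $O=\{\sin\varphi<0\}$ and $O_{0}=\{\sin T<0\}$. With
$\xi=1_{O}-1_{O_{0}}$, the function $v=\log f-\log f_{0}$ is given by
\begin{equation}
v(z)=\int_{-1}^{1}\frac{\xi(t)\,dt}{t-z}+w(z),\label{eq:v}
\end{equation}
where $w$ is analytic in $\mathbb{D}$, real on $(-1,1)$, and $|\Im w|\le2\pi$.
In particular, the Taylor coefficients of $w$ of positive index have modulus at
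most $4\pi$.

We first show that $\xi$ is supported on a small set. If $\xi(t)\ne0$, the closed
interval with endpoints $\varphi(t)$ and $T(t)$ contains a multiple of $\pi$, so
\begin{equation}
\dist(T(t),\pi\mathbb{Z})\le\Lambda|t|^{r+1}.\label{eq:dist}
\end{equation}
As $T(0)=\pi/2$, this implies $\pi/2\le(3M/2+\Lambda)|t|$, and hence
$|t|>1/(2M)$. Now let $1/(2M)\le s\le1$. The interval $T([-s,s])$ has length at
most $3Ms$, and $T'\ge M/2$ on $[-s,s]$. We obtain from (\ref{eq:dist})
\[
\int_{-s}^{s}|\xi(t)|\,dt\le\frac{2}{M}\left(\frac{3Ms}{\pi}+1\right)
2\Lambda s^{r+1}\le12\Lambda s^{r+2}.
\]
Use this estimate on the sets $\{s/2<|t|\le s\}$ with $s=2^{-j}\ge1/(2M)$,
$j\ge0$. There are at most $2+\log_{2}M$ of them, and so
\begin{equation}
\int_{-1}^{1}\frac{|\xi(t)|}{|t|^{r+2}}\,dt\le C\Lambda\log M.\label{eq:xi}
\end{equation}

Because $\xi$ vanishes near the origin, formula (\ref{eq:v}) continues $v$
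analytically to a neighborhood of $0$, and $v(0)$ is real. We have
$f(0)=f_{0}(0)=1$, and (2) gives $e^{v}=f/f_{0}=1+O(z^{r+1})$ as $z\to0$. Thus the
Taylor polynomial of $v$ of degree $r$ is zero. Subtracting this polynomial from
the right side of (\ref{eq:v}), we find
\[
v(z)=z^{r+1}\int_{-1}^{1}\frac{\xi(t)\,dt}{t^{r+1}(t-z)}
+\sum_{j>r}\frac{w^{(j)}(0)}{j!}z^{j},\quad z\in\mathbb{D}^{+}.
\]
Together with (\ref{eq:xi}) and $|t-iy|\ge|t|$, this shows that
$|v(iy)|\le C\Lambda y^{r+1}\log M$.

Finally, put $S=e^{iT(iy)}$. Since $f(iy)=i$, we have $e^{v(iy)}=(1+S)/(1-S)$,
that is, $S=\tanh(v(iy)/2)$. If $|v(iy)|\le1$, it follows that
$|S|\le\tan(|v(iy)|/2)\le|v(iy)|$. Otherwise $|S|<1<|v(iy)|$. The proposition
follows in both cases.
\end{proof}

\section{The Phase of a Fraction}

We consider three classes of fractions: all fractions, those with all poles in
$\mathbb{C}^{+}$, and those which are real on $\mathbb{R}$. Quantities which refer
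to the second and third classes carry the superscripts $+$ and $\mathbb{R}$.
Each class is invariant under real translations, under multiplication by positive
integers, and under the dilations
\[
R_{\lambda}(z)=\lambda^{-1}R(z/\lambda),\quad\lambda>0.
\]
Since $Y(R_{\lambda})=\lambda Y(R)$ and
$\|R_{\lambda}^{(r)}\|=\lambda^{-r-1}\|R^{(r)}\|$, we have
\begin{equation}
d_{r}(n)=\inf\{Y(R)\|R^{(r)}\|^{1/(r+1)}:\deg R\le n\}.\label{eq:scale}
\end{equation}
Requiring the degree to be exactly $n$ would not change $d_{r}(n)$, because extra
poles can be placed far from the axis. We write
$F^{*}(z)=\overline{F(\overline{z})}$.

Let $R_{+}$ be the sum of those terms of $R$ whose poles lie in $\mathbb{C}^{+}$,
and set
\[
\mu_{R}(x)=\Im R_{+}(x)=\sum_{\Im z_{j}>0}\frac{\Im z_{j}}{|x-z_{j}|^{2}},
\quad x\in\mathbb{R}.
\]
If $R_{+}=P'/P$ with $P$ a monic polynomial, then $B_{R}=P/P^{*}$ is a Blaschke
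product, and $B_{R}'/B_{R}=2i\mu_{R}$ on $\mathbb{R}$. In other words, $2\mu_{R}$
is the derivative of the phase of $B_{R}$. For $r\ge1$ we define
\begin{equation}
c_{r}=\sup_{R}\frac{\mu_{R}(0)}{(\deg R)^{r/(r+1)}\|R^{(r)}\|^{1/(r+1)}},
\label{eq:def-c}
\end{equation}
where $R$ runs over fractions of all degrees. The constants $c_{r}^{+}$ and
$c_{r}^{\mathbb{R}}$ are defined in the same way, and all three are positive. The
quotient in (\ref{eq:def-c}) is unchanged when $R$ is dilated or multiplied by a
positive integer.

Estimates of $R_{+}$ in terms of $R$ are a standard tool in this subject; see
\cite{survey}. We prove the ones we need, since the constant matters when $r=0$.

\begin{lem}
\label{lem:cauchy}If $\|R^{(r)}\|\le1$, $x\in\mathbb{R}$, and $0<s\le s'$, then
\begin{enumerate}
\item $|R_{+}^{(r+1)}(x-is)|\le1/(2s)$;
\item $|R_{+}^{(r)}(x-is)-R_{+}^{(r)}(x-is')|\le(2+\log(s'/s))/\pi$.
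\end{enumerate}
\end{lem}

\begin{proof}
For $w,w'$ in the lower half-plane,
\[
R_{+}^{(r)}(w)-R_{+}^{(r)}(w')=-\frac{1}{2\pi i}\int_{\mathbb{R}}
\frac{(w-w')R^{(r)}(t)}{(t-w)(t-w')}\,dt.
\]
To see this, close the contour downward for $R_{+}$ and upward for $R-R_{+}$.
Dividing by $w-w'$ and letting $w'\to w$ gives (1). Assertion (2) follows from
\[
\int_{0}^{\infty}\frac{s'\,dt}{\max(t,s)\max(t,s')}=2+\log\frac{s'}{s}.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:phase}Let $r\ge1$, $n\ge2$, and $L=n^{1/(r+1)}$. If $\deg R\le n$ and
$\|R^{(r)}\|\le1$, then
\[
\|R_{+}^{(j)}\|\le CL^{r-j}\quad\text{for }0\le j<r,\qquad
\|R_{+}^{(r)}\|\le C\log n.
\]
In particular, $c_{r}$ is finite.
\end{prop}

\begin{proof}
Termwise estimation gives $|R_{+}^{(j)}(x-iL)|\le j!\,nL^{-j-1}=j!\,L^{r-j}$.
By Lemma \ref{lem:cauchy}(1),
\begin{equation}
|R_{+}^{(r)}(x-is)|\le r!+\tfrac{1}{2}\log(L/s),\quad0<s\le L.\label{eq:logs}
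\end{equation}
The integral of the right side over $(0,L)$ is at most $CL$. Successive
integrations starting from $x-iL$ now give $|R_{+}^{(j)}(x-is)|\le CL^{r-j}$ for
$0\le s\le L$ and $j=r-1,\dots,0$.

Every pole $\zeta$ of $R_{+}$ satisfies
$1/\Im\zeta\le\mu_{R}(\Re\zeta)\le CL^{r}\le Cn$. Consequently
$|R_{+}^{(r+1)}|\le Cn^{r+3}$ in the closed lower half-plane. For $s=n^{-r-3}$ we
get $|R_{+}^{(r)}(x)-R_{+}^{(r)}(x-is)|\le C$, and (\ref{eq:logs}) completes the
proof.
\end{proof}

\begin{prop}
\label{prop:phase0}If $n$ is sufficiently large, $\deg R\le n$, and $\|R\|\le1$,
then
\begin{enumerate}
\item $\|\mu_{R}\|\le\pi^{-1}\log n+C\log\log n$;
\item $|\mu_{R}(t)-\mu_{R}(0)|\le C\log\log n$ for $-1\le t\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $R_{+}\ne0$. Put $\eta=\min\{1,Y(R_{+})\}$. For $0<s<\eta$,
\begin{equation}
|\mu_{R}(x)-\Im R_{+}(x-is)|\le\sum_{\Im z_{j}>0}\frac{s}{|x-z_{j}|^{2}}
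\le\frac{s}{\eta}\mu_{R}(x).\label{eq:shift}
\end{equation}
Since $|R_{+}(x-in)|\le1$, Lemma \ref{lem:cauchy}(2) yields
\begin{equation}
\left(1-\frac{s}{\eta}\right)\|\mu_{R}\|\le2+\frac{1}{\pi}\log\frac{n}{s}.
\label{eq:mu0}
\end{equation}
If $\eta<1$, then $\|\mu_{R}\|\ge1/\eta$. Taking $s=\eta/2$ and using
$\log(1/\eta)\le1/\eta$, we deduce that $1/\eta\le C\log n$. This is also true
when $\eta=1$.

Now take $s=\eta/\log n$, so that $\log(1/s)\le C\log\log n$. Then (\ref{eq:mu0})
gives (1), and the right side of (\ref{eq:shift}) is at most $C$. By Lemma
\ref{lem:cauchy}(2) with $s'=1$,
\[
|\mu_{R}(x)-\Im R_{+}(x-i)|\le C\log\log n,\quad x\in\mathbb{R}.
\]
This implies (2), because $|R_{+}'(x-i)|\le1/2$ by Lemma \ref{lem:cauchy}(1).
\end{proof}

\section{Strips Free of Poles}

The estimates just proved allow us to use a Taylor polynomial of the phase in
Proposition \ref{prop:comparison}.

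\begin{thm}
\label{thm:lower}The following inequalities hold for all sufficiently large $n$.
\begin{enumerate}
\item If $r\ge1$, then
\[
d_{r}(n)\ge\frac{r\log n-C\log\log n}{2c_{r}n^{r/(r+1)}}.
\]
The same is true with either superscript $+$ or $\mathbb{R}$ on $d_{r}$ and $c_{r}$.
\item For $r=0$ we have
\[
d_{0}(n)\ge\frac{\pi}{2}\cdot\frac{\log\log n-C\log\log\log n}{\log n}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ belong to the class under consideration, with $\deg R\le n$ and
$\|R^{(r)}\|\le1$, and set $y=Y(R)$. We may assume that $iy$ is a pole of $R$.
This is achieved by a translation and, in the unrestricted class, by passing to
$R^{*}$ if necessary. Given a number $M\ge2\mu_{R}(0)$, set $a=M-2\mu_{R}(0)$ and
\[
\Theta(z)=ie^{iaz}B_{R}(z)/B_{R}(0).
\]
Then $\Theta(iy)=0$, and the phase $\varphi$ of $\Theta$ satisfies
\[
\varphi(0)=\pi/2,\qquad\varphi'(t)=M+2(\mu_{R}(t)-\mu_{R}(0)).
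\]

To prove (1), let $L=n^{1/(r+1)}$ and $M=2c_{r}L^{r}$, using the constant $c_{r}$
of the given class. This choice is allowed by (\ref{eq:def-c}). There is nothing
to prove unless $My\le r\log n$, so we assume this inequality. Let $T$ be the
Taylor polynomial of $\varphi$ at $0$ of degree $r$. For $j\ge2$ we have
$\varphi^{(j)}=2\Im R_{+}^{(j-1)}$, and Proposition \ref{prop:phase} gives
\[
|T'(z)-M|\le CM/L\quad(|z|\le1),\qquad
|\varphi(t)-T(t)|\le C|t|^{r+1}\log n\quad(t\in\mathbb{R}).
\]
For large $n$, Proposition \ref{prop:comparison} applies with $\Lambda=C\log n$.
Moreover, $\Im T(iy)\le My(1+C/L)\le My+1$. Since $M^{r+1}$ is a constant multiple
of $n^{r}$, we conclude that
\[
e^{-My}\le Cy^{r+1}(\log n)^{2}\le Cn^{-r}(\log n)^{r+3}.
\]
Taking logarithms yields (1).

For (2), Proposition \ref{prop:phase0}(1) allows the choice
$M=(2/\pi)\log n+C\log\log n$, and we may assume that $My\le\log\log n$. Take
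$T(z)=\pi/2+Mz$. By Proposition \ref{prop:phase0}(2), the hypotheses of Proposition
\ref{prop:comparison} hold for large $n$ with $r=0$ and $\Lambda=C\log\log n$. Hence
\[
e^{-My}\le Cy(\log\log n)^{2}\le C\frac{(\log\log n)^{3}}{\log n},
\]
and (2) follows on taking logarithms.
\end{proof}

\section{Fractions with a Prescribed Pole}

To see that these strips cannot be made wider, we replace the zeros of $B_{R}$ by
the solutions of $B_{R}(z)=\delta$ for a small number $\delta$. This is the
classical Frostman shift, and we claim no novelty for it as a source of examples;
compare \cite{dan}.

\begin{lem}
\label{lem:frostman}Let $R$ be a fraction, and let $N>0$ satisfy
$\|\mu_{R}^{(j)}\|\le N^{j+1}$ for $0\le j\le r$. Suppose that $y>0$ and
\[
\Delta=\exp\left(-\frac{2y\mu_{R}(0)}{(1+y/Y(R))^{2}}\right)\le\frac{1}{2}.
\]
Then there is a fraction $\widetilde{R}$ of the same degree which has a pole at
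$iy$ and satisfies
\[
\|\widetilde{R}^{(r)}-R^{(r)}\|\le C\Delta N^{r+1}.
\]
If $R$ belongs to one of the two restricted classes, $\widetilde{R}$ can be chosen
in that class.
\end{lem}

\begin{proof}
Write $R_{+}=P'/P$ with $P$ monic, and put $\delta=B_{R}(iy)$. Each zero $\zeta$
of $P$ satisfies
\[
\left|\frac{iy-\zeta}{iy-\overline{\zeta}}\right|^{2}
=1-\frac{4y\Im\zeta}{|iy-\overline{\zeta}|^{2}}
\le\exp\left(-\frac{4y}{(1+y/Y(R))^{2}}\cdot\frac{\Im\zeta}{|\zeta|^{2}}\right),
\]
and therefore $|\delta|\le\Delta$. The polynomial $Q=P-\delta P^{*}$ has the same
degree as $P$, and $Q(iy)=0$. All its zeros are in $\mathbb{C}^{+}$, since
$|P^{*}|\le|P|\ne0$ in the closed lower half-plane. Write $B_{R}=e^{i\psi}$ on
$\mathbb{R}$, with $\psi'=2\mu_{R}$. Then
\[
\frac{Q'}{Q}-\frac{P'}{P}=(\Phi\circ\psi)',\qquad
\Phi(\theta)=\log(1-\delta e^{-i\theta}).
\]
The first $r+1$ derivatives of $\Phi$ are bounded by $C|\delta|$, and
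$\|\psi^{(j)}\|\le2N^{j}$ for $1\le j\le r+1$. The chain rule gives
$\|(\Phi\circ\psi)^{(r+1)}\|\le C\Delta N^{r+1}$. We can thus take
$\widetilde{R}=R-P'/P+Q'/Q$. In the real class we take instead
$\widetilde{R}=Q'/Q+(Q'/Q)^{*}$, which at most doubles the error.
\end{proof}

We can now answer Gelfond's question.

\begin{thm}
\label{thm:gelfond}For every integer $r\ge1$ we have $0<c_{r}<\infty$ and
\[
\lim_{n\to\infty}\frac{n^{r/(r+1)}}{\log n}\,d_{r}(n)=\frac{r}{2c_{r}}.
\]
The same is true with either superscript $+$ or $\mathbb{R}$ on $d_{r}$ and $c_{r}$.
\end{thm}

\begin{proof}
In view of Proposition \ref{prop:phase} and Theorem \ref{thm:lower}, only the upper
estimate remains. Fix $\varepsilon>0$ and a fraction $F$ of degree $n_{0}$ in the
given class, with $\|F^{(r)}\|=1$ and $\mu_{F}(0)=cn_{0}^{r/(r+1)}$ for some $c>0$.
By dilation invariance, $c$ can be taken arbitrarily close to $c_{r}$. Constants
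in this proof may depend on $F$.

Put $m=\lfloor n/n_{0}\rfloor$, $\lambda=m^{1/(r+1)}$, and $R=mF_{\lambda}$. Then
$\deg R\le n$, $\|R^{(r)}\|=1$, $Y(R)\to\infty$ as $n\to\infty$, and
$\mu_{R}(x)=\lambda^{r}\mu_{F}(x/\lambda)$. In particular,
\[
\mu_{R}(0)=(c+o(1))n^{r/(r+1)}.
\]
Apply Lemma \ref{lem:frostman} with $N=C\lambda^{r}$ and
\[
y=\frac{(r+\varepsilon)\log n}{2\mu_{R}(0)}.
\]
Here $N^{r+1}\le Cn^{r}$ and $\Delta=n^{-r-\varepsilon+o(1)}$, so the resulting
fraction satisfies $Y(\widetilde{R})\le y$ and $\|\widetilde{R}^{(r)}\|\le1+o(1)$.
By (\ref{eq:scale}),
\[
\limsup_{n\to\infty}\frac{n^{r/(r+1)}}{\log n}\,d_{r}(n)\le\frac{r+\varepsilon}{2c}.
\]
It remains to let $\varepsilon\to0$ and $c\to c_{r}$.
\end{proof}

For $r=0$ there is an explicit fraction to start from.

\begin{thm}
\label{thm:gorin}Formula \emph{(\ref{eq:main0})} holds for both $d_{0}(n)$ and
$d_{0}^{\mathbb{R}}(n)$.
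\end{thm}

\begin{proof}
Since $d_{0}(n)\le d_{0}^{\mathbb{R}}(n)$, Theorem \ref{thm:lower} reduces the proof
to an upper estimate in the real class. The fraction
\[
R(z)=\sum_{0\le j<\lfloor n/2\rfloor}\frac{2z}{z^{2}+\pi^{2}(j+1/2)^{2}}
\]
is a partial sum of the expansion of $\tanh z$. At any real point all terms of this
expansion have the same sign, and hence $\|R\|\le1$. We also have $Y(R)=\pi/2$ and
\[
\|\mu_{R}\|=\mu_{R}(0)=\sum_{0\le j<\lfloor n/2\rfloor}\frac{1}{\pi(j+1/2)}
=\frac{\log n}{\pi}+O(1).
\]
Apply Lemma \ref{lem:frostman} with $N=\mu_{R}(0)$ and
$y=(\log\log n+\log\log\log n)/(2N)$. Since $y\log\log n\to0$, we have
$\Delta N=O(1/\log\log n)$. Thus (\ref{eq:scale}) gives
$d_{0}^{\mathbb{R}}(n)\le y(1+O(1/\log\log n))$, as required.
\end{proof}

This theorem contains Danchenko's two-sided estimate \cite{dan}, and it shows that
real polynomials are asymptotically extremal in Gorin's problem. We will see next
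that they are not extremal in Gelfond's problem for $r=1$.

\section{The Constants for the First Derivative}

Throughout this section we set
\[
\alpha=\sqrt{2}\log(1+\sqrt{2})=1.2464\ldots.
\]
For a real integrable function $u$ on $\mathbb{R}$, let
$G_{u}(z)=\int u(t)(z-t)^{-1}\,dt$. Let $J(z)=z-\sqrt{z^{2}-1}$ be the conformal map
of $(\mathbb{C}\cup\{\infty\})\setminus[-1,1]$ onto $\mathbb{D}$ with
$J(z)\sim1/(2z)$ at infinity. Then $J(\cos\theta-i0)=e^{i\theta}$ for $0<\theta<\pi$.

If $u$ is continuous and supported in $[-1,1]$, we can write
$G_{u}'=-J^{2}\cdot(g\circ J)$, where $g$ is analytic in $\mathbb{D}$ and has real
Taylor coefficients. We then have
\begin{equation}
\int u(t)\,dt=\frac{g(0)}{4},\qquad
\pi u(0)=\frac{1}{2}\int_{0}^{1}(1+s^{2})\,\Re g(is)\,ds.\label{eq:g}
\end{equation}
The first identity is read off at infinity. The second follows from
$\pi u(0)=\Im G_{u}(-i0)=\int_{0}^{\infty}\Re G_{u}'(-i\tau)\,d\tau$ by the
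substitution $\tau=(1/s-s)/2$, for which $J(-i\tau)=is$.

\begin{lem}
\label{lem:examples}We have $c_{1}^{+}\ge4/3$ and
$c_{1}^{\mathbb{R}}\ge\alpha/\sqrt{\pi}$.
\end{lem}

\begin{proof}
Let $u\ge0$ be continuous and supported in $[-1,1]$, with integral $m>0$. Choose
points $t_{n,j}\in[-1,1]$ so that the measures $(m/n)\sum_{j=1}^{n}\delta_{t_{n,j}}$
converge weakly to $u\,dt$. Fix $\varepsilon>0$, and let $R_{n}$ be the fraction
with poles $t_{n,j}+i\varepsilon$. Then $(m/n)R_{n}'(x)\to G_{u}'(x-i\varepsilon)$
uniformly on $\mathbb{R}$, and $(m/n)\mu_{R_{n}}(0)\to\Im G_{u}(-i\varepsilon)$.
Insert $R_{n}$ and $R_{n}+R_{n}^{*}$ in (\ref{eq:def-c}), and let first $n\to\infty$
and then $\varepsilon\to0$. This gives
\begin{equation}
c_{1}^{+}\ge\frac{\pi u(0)}{(m\sup|G_{u}'|)^{1/2}},\qquad
c_{1}^{\mathbb{R}}\ge\frac{\pi u(0)}{2(m\sup|\Re G_{u}'|)^{1/2}},\label{eq:test}
\end{equation}
with suprema taken over the lower half-plane.

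Let $A(w)$ be either $w^{2}$ or $\arctan(w^{2})$. The function
$G(z)=\int_{z}^{\infty}A(J(\zeta))\,d\zeta$ is analytic off $[-1,1]$, vanishes at
infinity, satisfies $G^{*}=G$, and is continuous up to each side of the slit.
Hence $G=G_{u}$, where
\[
\pi u(x)=\Im G(x-i0)=\int_{x}^{1}\Im A(e^{i\arccos t})\,dt,\quad-1\le x\le1.
\]
The integrand is odd and has the sign of $t$, so $u\ge0$ and $u(\pm1)=0$. In both
cases (\ref{eq:g}) gives $m=1/4$. For $A(w)=w^{2}$ we have $|G'|\le1$ and
$\pi u(0)=2/3$. For $A(w)=\arctan(w^{2})$ we have $|\Re G'|\le\pi/4$, and an
integration by parts gives
\[
\pi u(0)=\frac{1}{2}\int_{0}^{1}(1+s^{-2})\arctan(s^{2})\,ds
=\int_{0}^{1}\frac{1-s^{2}}{1+s^{4}}\,ds=\frac{\alpha}{2}.
\]
The lemma now follows from (\ref{eq:test}).
\end{proof}

The next two propositions show that both examples are extremal.

\begin{prop}
\label{prop:real}Every fraction $R$ with poles $z_{1},\dots,z_{n}$ satisfies
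\[
\sum_{j=1}^{n}\frac{|\Im z_{j}|}{|z_{j}|^{2}}\le\frac{2\alpha}{\sqrt{\pi}}
(n\|R'\|)^{1/2}.
\]
Consequently $c_{1}\le2\alpha/\sqrt{\pi}$ and $c_{1}^{\mathbb{R}}\le\alpha/\sqrt{\pi}$.
\end{prop}

\begin{proof}
Write $\zeta\in\mathbb{C}^{+}$ as $\sin\omega$ with $|\Re\omega|<\pi/2$ and
$\Im\omega>0$, and put $q=q(\zeta)=\cos\omega=\sqrt{1-\zeta^{2}}$. The function
\[
X(\zeta)=\log\frac{1+q}{-i\zeta}-\alpha(q+i\zeta),
\]
taken real on the imaginary axis, is $O(1/\zeta)$ at infinity and is bounded except
for a logarithmic singularity at $0$. Thus it belongs to $H^{2}(\mathbb{C}^{+})$.
Its real part $\chi$ on $\mathbb{R}$ equals $\artanh q-\alpha q$ on $(-1,1)$ and
zero elsewhere, and therefore
\[
iX'(\zeta)=\frac{1}{\pi}\int_{-1}^{1}\frac{\chi(x)\,dx}{(x-\zeta)^{2}}.
\]
On the other hand, $X'=-1/(\zeta q)+\alpha\zeta/q-i\alpha$, which can be rewritten as
\[
\alpha-iX'(\zeta)-\frac{i}{\zeta}
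=-i\left((\alpha-1)\tan\omega+\tan\frac{\omega}{2}\right).
\]
The right side has positive real part because $\alpha>1$. We conclude that
\[
\frac{|\Im\zeta|}{|\zeta|^{2}}\le\alpha-\frac{1}{\pi}\Re\int_{-1}^{1}
\frac{\chi(x)\,dx}{(x-\zeta)^{2}}
\]
for $\zeta\in\mathbb{C}^{+}$, and by conjugation for every nonreal $\zeta$.

The quotient $(\artanh q)/q$ increases on $(0,1)$ and equals $\alpha$ at
$q=1/\sqrt{2}$. Hence $\chi$ is positive on $(0,1/\sqrt{2})$ and negative on
$(1/\sqrt{2},1)$. Using the primitive
$x\artanh q+\arcsin x-\frac{\alpha}{2}(xq+\arcsin x)$, we find
$\int_{-1}^{1}|\chi|\,dx=\alpha$. Summation over the poles now gives
\[
\sum_{j=1}^{n}\frac{|\Im z_{j}|}{|z_{j}|^{2}}\le\alpha n+\frac{\alpha}{\pi}\|R'\|.
\]
Apply this to $R_{\lambda}$ with $\lambda^{2}=\|R'\|/(\pi n)$ to obtain the stated
inequality. Its left side is at least $\mu_{R}(0)$, and it equals $2\mu_{R}(0)$ when
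$R$ is real.
\end{proof}

\begin{prop}
\label{prop:upper}If $R$ has degree $n$ and all its poles lie in $\mathbb{C}^{+}$,
then
\[
\mu_{R}(0)\le\tfrac{4}{3}(n\|R'\|)^{1/2}.
\]
\end{prop}

\begin{proof}
For $0\le\theta\le\pi$ and $0\le s<1$, define
\[
K_{s}(\theta)=\frac{1-s^{4}}{1+2s^{2}\cos2\theta+s^{4}},\qquad
W(\theta)=\frac{1}{2}\int_{0}^{1}(1+s^{2})K_{s}(\theta)\,ds-\frac{1}{3}.
\]
Since $K_{s}\ge(1-s^{2})/(1+s^{2})$, with equality at $0$ and $\pi$, the function $W$
is nonnegative and vanishes at these two points. It is smooth near them, so
$W(\theta)=O(\sin^{2}\theta)$ there. The expansion
$K_{s}(\theta)=1+2\sum_{j\ge1}(-s^{2})^{j}\cos2j\theta$ shows that
$\pi^{-1}\int_{0}^{\pi}W\,d\theta=1/3$. It also shows that
\begin{equation}
\Re g(is)=\frac{1}{\pi}\int_{0}^{\pi}K_{s}(\theta)\,\Re g(e^{i\theta})\,d\theta
\label{eq:poisson}
\end{equation}
for every $g$ in the disk algebra with real Taylor coefficients. Consider the linear
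functional
\[
\ell(u)=-\frac{1}{\pi}\int_{0}^{\pi}W(\theta)\,
\Re\bigl(e^{-2i\theta}G_{u}'(\cos\theta-i0)\bigr)\,d\theta.
\]

Take $u=\mu_{R}/\pi$. Then $\int u\,dt=n$ and $G_{u}=R$ in the lower half-plane,
so that $\ell(u)\le\|R'\|/3$. For small $\varepsilon>0$, use smooth cutoffs at scale
$\varepsilon$ to write $u=u_{1}+u_{2}+u_{3}$ with nonnegative terms, where $u_{1}$ has
compact support in $(-1,1)$, $u_{2}$ is supported within $\varepsilon$ of $\pm1$, and
the support of $u_{3}$ is disjoint from $[-1,1]$. By (\ref{eq:g}) and
(\ref{eq:poisson}),
\[
\ell(u_{1})=\pi u(0)-\frac{4}{3}\int u_{1}\,dt.
\]
With constants depending on $R$, we have $\|u_{2}^{(j)}\|\le C\varepsilon^{-j}$ for
$j\le2$, and therefore
\[
|G_{u_{2}}'(\cos\theta-i0)|\le\frac{C\varepsilon}{(\varepsilon+\sin^{2}\theta)^{2}}.
\]
The behavior of $W$ at $0$ and $\pi$ then gives $\ell(u_{2})=O(\sqrt{\varepsilon})$.
Finally, for $|x|\le1<|t|$ we have $1-2x^{2}\le2(1-|x|)^{2}\le2(x-t)^{2}$. Hence
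\[
\ell(u_{3})=\frac{1}{\pi}\int_{0}^{\pi}W(\theta)\int
\frac{\cos2\theta}{(\cos\theta-t)^{2}}u_{3}(t)\,dt\,d\theta
\ge-\frac{2}{3}\int u_{3}\,dt.
\]
Adding the three estimates and letting $\varepsilon\to0$, we obtain
\[
\mu_{R}(0)\le\frac{4n}{3}+\frac{\|R'\|}{3}.
\]
To finish, apply this inequality to $R_{\lambda}$ with $\lambda^{2}=\|R'\|/(4n)$.
\end{proof}

We have shown that $c_{1}^{+}=4/3$, $c_{1}^{\mathbb{R}}=\alpha/\sqrt{\pi}$, and
$4/3\le c_{1}\le2\alpha/\sqrt{\pi}$. Theorem \ref{thm:gelfond} therefore takes the
following form for the first derivative.

\begin{cor}
The three limits below exist, and they satisfy
\begin{enumerate}
\item $\displaystyle\lim_{n\to\infty}\frac{\sqrt{n}}{\log n}\,d_{1}^{+}(n)=\frac{3}{8}$;
\item $\displaystyle\lim_{n\to\infty}\frac{\sqrt{n}}{\log n}\,d_{1}^{\mathbb{R}}(n)
=\frac{\sqrt{\pi}}{2\alpha}\approx0.711$;
\item $\displaystyle0.355<\frac{\sqrt{\pi}}{4\alpha}\le
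\lim_{n\to\infty}\frac{\sqrt{n}}{\log n}\,d_{1}(n)\le\frac{3}{8}$.
\end{enumerate}
\end{cor}

Part (1) replaces the constants $1/32$ and $5/4$ recorded in
\cite[Section 2.4]{survey} by the asymptotically sharp one. The exact value of the
limit in (3) is not determined here.

\begin{thebibliography}{9}

\bibitem{aron-don}N. Aronszajn and W. F. Donoghue, On exponential representations of
analytic functions in the upper half-plane with positive imaginary part,
\emph{J. Analyse Math.} \textbf{5} (1956/57), 321--388.

\bibitem{ber-tim}H. Bercovici and D. Timotin, Factorizations of analytic self-maps of
the upper half-plane, arXiv preprint, May 2012.

\bibitem{chu-dan}P. Chunaev and V. Danchenko, Gorin's problem for individual simple
partial fractions, arXiv:1907.07437.

\bibitem{dan}V. I. Danchenko, Estimates of the distances from the poles of logarithmic
derivatives of polynomials to lines and circles (Russian), \emph{Mat. Sb.}
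\textbf{185} (1994), no. 8, 63--80.

\bibitem{survey}V. I. Danchenko, M. A. Komarov, and P. V. Chunaev, Extremal and
approximation properties of simple partial fractions (Russian), arXiv:1506.08208.

\bibitem{gelfond}A. O. Gelfond, On the estimation of the imaginary parts of the roots
of polynomials with bounded derivatives of their logarithms on the real axis (Russian),
\emph{Mat. Sb.} \textbf{71(113)} (1966), 289--296.

\bibitem{gorin}E. A. Gorin, Partially hypoelliptic partial differential equations with
constant coefficients (Russian), \emph{Sibirsk. Mat. Zh.} \textbf{3} (1962), 500--526.

\bibitem{levin}B. Ya. Levin, \emph{Lectures on Entire Functions}, American Mathematical
Society, Providence, RI, 1996.

\end{thebibliography}

\end{document}
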